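\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Transverse Stability of Discrete Shock Waves in a Contact-Preserving Scheme for the Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite volume schemes that resolve contact and shear waves exactly are prone to the carbuncle, a spurious instability of strong shocks aligned with the mesh. We prove that exact resolution does not force this instability. We construct an explicit two-point flux for the Euler equations that is exact on contact waves, shear waves and stationary shocks, and that captures a stationary normal shock with one interior cell. For adiabatic exponents $6/5\le\gamma\le2$, these discrete shocks are spectrally stable in every dimension, at every Mach number and at every position inside the cell. In sufficiently long channels they are nonlinearly orbitally stable, with exponential convergence. The flux has one parameter, which is taken proportional to the aspect ratio of the cells. An orientation index shows that this dependence is necessary, and gives a rigorous counterexample to Liou's conjecture on shock instability.
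\end{abstract}

\section{Introduction}

The Euler equations of an ideal gas in $\R^d$,
\begin{equation}\label{euler}
\rho_t+\operatorname{div}(\rho\bu)=0,\quad
(\rho\bu)_t+\operatorname{div}(\rho\bu\otimes\bu)+\nabla p=0,\quad
E_t+\operatorname{div}((E+p)\bu)=0,
\end{equation}
with $p=(\gamma-1)(E-\frac12\rho|\bu|^2)$, are most often solved by finite volume methods. On a Cartesian mesh with spacings $h_1,\dots,h_d$, the basic method evolves the cell values of $U=(\rho,\rho\bu,E)$ by
\begin{equation}\label{scheme}
\frac{dU_J}{dt}+\sum_{k=1}^d\frac{F(U_J,U_{J+e_k};e_k)-F(U_{J-e_k},U_J;e_k)}{h_k}=0,
\qquad J\in\Z^d .
\end{equation}
The two-point flux $F(U_L,U_R;\nu)$, or approximate Riemann solver, depends only on the states on either side of a face and on its normal $\nu$. To compute boundary layers, one wants $F$ to be exact on contact and shear waves. To compute hypersonic flow, one wants strong shocks to be represented by stable steady states of \eqref{scheme}.

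These two requirements have long appeared to conflict. Planar shocks of \eqref{euler} are stable \cite{Ma}. Nevertheless, the schemes of Godunov and Roe, and many others that preserve contacts, break up strong shocks aligned with the mesh. This is the \emph{carbuncle}, observed by Peery and Imlay \cite{PI} and brought to general attention by Quirk \cite{Q}. Gressier and Moschetta \cite{GM} linked it to contact resolution, by showing that a scheme which is exact on contacts cannot damp all odd-even perturbations of a uniform flow. Liou \cite{L} conjectured that it cannot occur if the numerical mass flux has no term proportional to the pressure jump. Dumbser, Moschetta and Gressier \cite{DMG} identified it numerically as a linear instability of the stationary normal shock, which has since been the standard test. The outcome of that test depends on the Mach number and on the position of the shock within a cell \cite{CMG}.

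Many remedies have been proposed. Some add dissipation that is triggered by neighboring faces \cite{Q,SMD,R}, and others modify the two-point flux itself \cite{FAA,K,X}. Their support comes from computations and simplified models. In a study of twelve fluxes, Kitamura, Roe and Ismail \cite{KRI} found none that was free of both one-dimensional and multidimensional shock instabilities, and \cite{KSNR} reached a similar conclusion.

Rigorous results are much scarcer. Stability of discrete shocks is known in one dimension for scalar equations \cite{Je,CF} and for weak shocks of systems \cite{LY,Mi}. For shocks of arbitrary strength, the linear and nonlinear theories take spectral stability as a hypothesis \cite{BHR,Co}. This hypothesis can fail even in one dimension: following observations of Barth \cite{B}, Bultelle, Grassin and Serre \cite{BGS} proved that Godunov's scheme has unstable stationary profiles in gas dynamics. Theirs is the earlier work closest to ours in method. We know of no flux, whether or not it preserves contacts, for which strong discrete shocks of \eqref{euler} have been proved stable in more than one dimension.

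Our goal is to decide whether a two-point flux can be exact on contact and shear waves and have stable normal shocks at all Mach numbers. We show that it can. The flux is given by \eqref{Fplus}--\eqref{flux} below and contains one dimensionless parameter $K$. It represents each stationary normal shock by a family of profiles with a single interior cell, indexed by the position of the shock inside that cell. For $6/5\le\gamma\le2$, and for $K$ at least eight times the aspect ratio of the cells, all of these profiles are spectrally stable (Theorem \ref{main}). They are also nonlinearly orbitally stable in long channels (Theorem \ref{channel}). If $K$ is instead small compared with the aspect ratio, some strong profiles are unstable (Theorem \ref{unstable}). This disproves Liou's conjecture, against which there was already numerical evidence \cite{DMG,KRI}.

The construction rests on two choices. On faces that the gas crosses at an appreciable speed, mass and momentum are fully upwinded, even in subsonic flow, and information travels upstream only through an energy flux driven by the pressure jump. On faces parallel to the flow, a pressure jump again moves only energy. This second mechanism smooths a corrugated shock, and it does not act on contact or shear waves.

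Because of these choices, the eigenvalue problem reduces to a three-term recurrence for the pressure, with a boundary condition supplied by the interior cell. The Evans function is then a multiple of $z_u-z_*$. Here $z_u$ is the growing root of the recurrence, and $z_*$ is an explicit rational function of the spectral parameter that depends on the interior cell. The main step is to prove that $|z_*|\le1$ throughout the unstable half plane. The proofs use no computer calculations.

The paper is organized as follows. In Section 2 we define the flux and describe its constant states and stationary shocks. In Section 3 we compute the Evans function and prove the three theorems. Section 4 discusses their scope. The appendices contain a lemma on orbital stability and the polynomial inequality behind the bound on $z_*$.

\section{Properties of the Scheme and its Stationary Shocks}

Throughout, $6/5\le\gamma\le2$, $d\ge2$, $K>0$, and all states have positive density and pressure. We write $c^2=\gamma p/\rho$ and $H=(E+p)/\rho$. For a unit normal $\nu$, let $u=\bu\cdot\nu$ and
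\[
f(U;\nu)=\big(\rho u,\ \rho u\bu+p\nu,\ (E+p)u\big),\qquad
\mathbf e=\Big(0,\ 0,\ \frac1{\gamma-1}\Big).
\]
Adding $\mathbf e$ to a state raises its pressure by one at fixed density and velocity. We denote by $A_k$ the Jacobian of $f(\cdot;e_k)$, by $[\,\cdot\,]$ the right value minus the left value at a face, and by $\langle\,\cdot\,\rangle$ the mean of these values.

The \emph{Rayleigh line} through a state $U$ with $u>0$ consists of the states with the same fluxes of mass and momentum. Its point $R(U,\delta)$ of pressure $p+\delta$ has normal velocity $u-\delta/(\rho u)$ and the same tangential velocity as $U$. Substitution in the energy flux gives
\begin{equation}\label{rayleigh}
f(R(U,\delta);\nu)=f(U;\nu)+\varphi_U(\delta)\,\mathbf e,\qquad
\varphi_U(\delta)=\Big(u-\frac{c^2}u\Big)\delta-\frac{\gamma+1}{2\rho u}\,\delta^2 .
\end{equation}
For $u_L>0$ we apply the scalar Godunov flux, in the form given in \cite{O}, to the polynomial $\varphi_{U_L}$:
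\begin{equation}\label{Fplus}
F^+=f(U_L;\nu)+G\,\mathbf e,\qquad
G=\begin{cases}
\min_{0\le\delta\le[p]}\varphi_{U_L}(\delta),&[p]\ge0,\\
\max_{[p]\le\delta\le0}\varphi_{U_L}(\delta),&[p]\le0.
\end{cases}
\end{equation}
For $u_R<0$ we set $F^-(U_L,U_R;\nu)=-F^+(U_R,U_L;-\nu)$. At low normal speeds we use
\begin{equation}\label{Fzero}
F^0=\langle f\rangle-\tfrac12|\langle u\rangle|\,[U]-K\big\langle\sqrt{2H}\big\rangle[p]\,\mathbf e .
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1/8]$ and equals one on $[1/4,\infty)$. Our flux is
\begin{equation}\label{flux}
F=\chi_+F^++\chi_-F^-+(1-\chi_+-\chi_-)F^0,\qquad
\chi_\pm=\chi\Big(\pm\frac{u_L}{c_L}\Big)\chi\Big(\pm\frac{u_R}{c_R}\Big).
\end{equation}

Some of the ingredients have precedents. Artificial heat fluxes go back at least to Noh \cite{N}, and the splitting of Zha and Bilgen \cite{ZB} has a pressure-driven term in its energy flux. Acoustic dissipation on faces parallel to the flow is reduced in \cite{FAA}. The roles of the interior state and of the mass flux through the shock are stressed in \cite{ZR,X}.

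The flux $F$ is locally Lipschitz and invariant under rotations, reflections and changes of units. It is consistent, $F(U,U;\nu)=f(U;\nu)$, and conservative, $F(U_L,U_R;\nu)=-F(U_R,U_L;-\nu)$. It is also \emph{exact on contact and shear waves of any speed and strength}. Indeed, if $[p]=[u]=0$, then $G=0$ and $[f]=u[U]$. Hence $F=f(U_L;\nu)$ for $u\ge0$ and $F=f(U_R;\nu)$ for $u\le0$, which is the flux of the exact Riemann solution.

Since we upwind in subsonic flow, we should first check that constant states are stable.

\begin{lem}\label{constant}
Linearize \eqref{scheme} about any constant state. The $\ell^2$ norm of $Y=(\delta p/(\rho c),\delta\bu)$ is nonincreasing in time, and every eigenvalue $\lambda$ of the Fourier symbol has $\Re\lambda\le0$. If $\bu=ue_1$ with $u>c/4$ and $u\ne c$, then $\Re\lambda<0$ or $\lambda=0$.
\end{lem}

\begin{proof}
Consider the faces normal to $e_k$. By reflection we may assume $u_k=\bu\cdot e_k\ge0$. The fluxes in \eqref{flux} agree when $U_L=U_R$, so the weights may be frozen at $\chi_-=0$ and $\chi_+=\chi_k:=\chi(u_k/c)^2$. Up to quadratic terms, $G=-(c^2/u_k-u_k)_+[p]$. The linear part of $F$ at a perturbation $W$ is therefore
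\[
A_k\langle W\rangle-\tfrac12\chi_kA_k[W]-\tfrac12(1-\chi_k)u_k[W]-\mu_k[\delta p]\,\mathbf e,
\]
where $\mu_k=\chi_k(c^2/u_k-u_k)_++(1-\chi_k)K\sqrt{2H}$, the first term being absent if $\chi_k=0$. A Fourier mode with frequencies $\theta_k$ satisfies $W'+\sum_kh_k^{-1}M_kW=0$, where
\[
M_k=i\sin\theta_k\,A_k+(1-\cos\theta_k)\big(\chi_kA_k+(1-\chi_k)u_k+2\mu_k\,\mathbf e\otimes dp\big).
\]

In the variables $(Y,\delta\rho)$, the equations for $Y$ do not involve $\delta\rho$. The diagonal entry of $M_k$ for $\delta\rho$ has real part $(1-\cos\theta_k)u_k$. The Hermitian part of the $Y$ block is
\[
(1-\cos\theta_k)\left(\begin{pmatrix}u_k+2\mu_k&\chi_kc\\ \chi_kc&u_k\end{pmatrix}\oplus u_kI_{d-1}\right).
\]
This is nonnegative, because $u_k(u_k+2\mu_k)\ge u_k^2+2\chi_k(c^2-u_k^2)_+\ge\chi_k^2c^2$. The first two claims follow.

Under the last hypothesis $\chi_1=1$, and the inequality is strict for $k=1$. Thus $\Re\lambda<0$ when $\theta_1\ne0$. When $\theta_1=0$, the nonzero eigenvalues solve
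\[
\lambda^2+2K\sqrt{2H}\sum_{k\ge2}\frac{1-\cos\theta_k}{h_k}\,\lambda+c^2\sum_{k\ge2}\frac{\sin^2\theta_k}{h_k^2}=0,
\]
and so have negative real part.
\end{proof}

Now consider a stationary normal shock, in which the gas flows in the direction $e_1$ from a supersonic state $U_-$ to a subsonic state $U_+$. Choose units so that $\rho_+=u_+=1$. \emph{From now on $c$ denotes the downstream sound speed}, and
\[
\beta=c^2-1>0,\qquad \sigma_*=\frac{2\beta}{\gamma+1}.
\]
The state $U(\sigma)=R(U_+,-\sigma)$ has velocity $w=1+\sigma$, density $1/w$ and pressure $(c^2-\gamma\sigma)/\gamma$. By \eqref{rayleigh},
\begin{equation}\label{line}
f(U(\sigma);e_1)=f(U_+;e_1)+\tfrac12(\gamma+1)\sigma(\sigma_*-\sigma)\,\mathbf e .
\end{equation}
Hence $U_-=U(\sigma_*)$, and the upstream Mach number is given by
\begin{equation}\label{mach}
M_-^2=\frac{\gamma+1+2\beta}{\gamma+1-(\gamma-1)\beta}.
\end{equation}
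The range $1<M_-<\infty$ corresponds to $1<c^2<2\gamma/(\gamma-1)$. In particular $c^2<12$. For $0\le\sigma\le\sigma_*$ the Mach number of $U(\sigma)$ is at least $1/c>1/4$, and
\begin{equation}\label{bounds}
c^2-\gamma\sigma>0,\qquad w\le c^2,\qquad \sqrt{2H(U(\sigma))}\ \ge\ u_-\ \ge\ \tfrac12(c^2+1).
\end{equation}
To see the last two inequalities, note that the mass flux is one, so that $H$ equals the energy flux. Then \eqref{line} gives $H(U(\sigma))\ge H_-\ge u_-^2/2$, and $u_-=1+\sigma_*\ge1+\beta/2$.

Write $j=J_1$ for the index normal to the shock.

\begin{lem}\label{profiles}
For $0\le\sigma\le\sigma_*$, the planar sequence
\begin{equation}\label{profile}
\bar U^\sigma_j=U_-\ \ (j<0),\qquad \bar U^\sigma_0=U(\sigma),\qquad \bar U^\sigma_j=U_+\ \ (j>0)
\end{equation}
is a steady state of \eqref{scheme}. Up to shifts, these are the only planar steady states joining $U_-$ to $U_+$ whose normal Mach number is everywhere at least $1/4$.
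\end{lem}

\begin{proof}
For such sequences $F=F^+$ on the faces normal to $e_1$, and the sequence is steady exactly when all these fluxes equal $f(U_\pm;e_1)$. The mass and momentum components place every state on the Rayleigh line of $U_+$. On that line the energy flux is a strictly concave function of the pressure, with equal values at $p_-$ and $p_+$. By \eqref{Fplus}, the energy component of $F^+$ takes this common value precisely when
\[
p_L=p_-\ \text{ and }\ p_R\le p_+,\qquad\text{or}\qquad p_L\ge p_-\ \text{ and }\ p_R=p_+ .
\]
So all pressures lie in $[p_-,p_+]$, and any pressure other than $p_-$ is followed by $p_+$.
\end{proof}

The parameter $\sigma\in(0,\sigma_*)$ gives the position of the shock inside the cell $j=0$. The two endpoint values both describe a shock lying exactly on a face.

\section{Transverse Stability Analysis}

Fix $0<\sigma<\sigma_*$, scale lengths so that $h_1=1$, and put $r_k=h_1/h_k$. Let $L$ be the linearization of \eqref{scheme} about $\bar U^\sigma$, a bounded operator on $\ell^2(\Z^d)$. The Fourier transform in the transverse indices decomposes $L$ into operators $L_\theta$ on $\ell^2(\Z)$, where $\theta=(\theta_2,\dots,\theta_d)\in(\R/2\pi\Z)^{d-1}$. Define
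\[
\xi=(r_k\sin\theta_k)_{k\ge2},\qquad \kappa=|\xi|^2,\qquad
N_j=2K\sqrt{2H(\bar U^\sigma_j)}\ \sum_{k\ge2}r_k(1-\cos\theta_k),
\]
and write $N$ for the common value of $N_j$, $j\ge1$. All $N_j$ are positive unless $\theta=0$.

Near the profile, $F=F^0$ on the transverse faces, and the term $|\langle u\rangle|[U]$ is quadratically small there. The equation $L_\theta W=\lambda W$ thus reads
\begin{equation}\label{eig}
\lambda W_j+\Phi_j-\Phi_{j-1}+i\sum_{k\ge2}\xi_kA_k(\bar U^\sigma_j)W_j+N_jp_j\,\mathbf e=0 .
\end{equation}
Here $\Phi_j$ is the linearized flux between cells $j$ and $j+1$. We denote by $q_j$, $y_j$, $v_j$ and $p_j$ the perturbations of the normal mass flux, the normal velocity, the tangential velocity and the pressure in cell $j$. Together they determine $W_j$.

By \eqref{line} and the concavity of $\varphi$, we have $G=0$ near the pairs $(U_-,U_-)$ and $(U_-,U(\sigma))$. Near $(U(\sigma),U_+)$ and $(U_+,U_+)$ we have $G=\varphi_{U_L}([p])$, that is, $F=f(R(U_L,[p]);e_1)$. So $F$ is smooth near all four pairs, and
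\begin{equation}\label{Phi}
\Phi_j=A_1(U_-)W_j\ \ (j<0),\qquad \Phi_j=A_1(U_+)W_j^*\ \ (j\ge0),
\end{equation}
where the perturbation $W_j^*$ of $R(U_L,[p])$ has pressure component $p_{j+1}$.

\subsection{The Evans Function}

We begin by eliminating every unknown except the pressure. Put $\eps=3-\gamma$ and
\[
b_0=1+\eps\sigma+\tfrac12\eps\sigma^2,\qquad b_1=2+\eps\sigma,\qquad
\Gamma=c^2-\gamma\sigma-\tfrac12(\gamma+1)\sigma^2 .
\]
The interior cell will be described by the cubic polynomials
\begin{equation}\label{P}
\begin{aligned}
\Omega(\lambda)&=\lambda(\lambda^2+b_1\lambda+b_0)+N_0(\lambda+w)^2+\kappa w\big((c^2-\gamma\sigma)\lambda+\Gamma\big),\\
P(\lambda)&=\Omega(\lambda)+c^2\lambda(\lambda+1),
\end{aligned}
\end{equation}
and the downstream cells by
\[
T=(\lambda+N)(\lambda+1)+c^2(\lambda+\kappa)+\beta(\lambda+2),\qquad
\Lambda=(c^2+1)\lambda+N+\beta .
\]

\begin{lem}\label{reduction}
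Let $\Re\lambda\ge0$ and $2\le n\le\infty$. Suppose that $W$ is square summable at $-\infty$ and solves \eqref{eig} for $j\le n$. Then $W_j=0$ for $j<0$, and the $W_j$ with $j\le n$ are linear functions of the pressures. With $\psi=p_0/(\lambda+w)^2$, the pressures satisfy
\begin{align}
\beta p_1&=P\psi,\label{r0}\\
(T-\beta)p_1-\beta(\lambda+1)p_2&=c^2(\lambda+1)(\lambda^2-w^2\kappa)\psi,\label{r1}\\
\beta(\lambda+1)p_{j+1}-Tp_j+\Lambda p_{j-1}&=0,\qquad 2\le j\le n.\label{r2}
\end{align}
Conversely, if $\lambda>0$ and $n=\infty$, every exponentially decaying solution of \eqref{r0}--\eqref{r2} comes from an $\ell^2$ solution of \eqref{eig}.
\end{lem}

\begin{proof}
\emph{Upstream cells.} For $j<0$ we use the variables $Y$ of Lemma \ref{constant}. In these variables the $A_k(U_-)$ are real symmetric, and $A=A_1(U_-)$ is positive definite because $U_-$ is supersonic. Take the inner product of the $Y$ equations with $Y_j$ and sum over $j<0$. The real part gives
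\[
Y_{-1}^*AY_{-1}+\sum_{j<0}(Y_j-Y_{j-1})^*A(Y_j-Y_{j-1})\le0,
\]
so $Y_j=0$. The density then satisfies $(\lambda+u_-)\delta\rho_j=u_-\delta\rho_{j-1}$. Hence $|\delta\rho_{j-1}|\ge|\delta\rho_j|$, and square summability forces $\delta\rho_j=0$.

\emph{The downstream fluxes.} For $j\ge0$, the mass, normal momentum and tangential momentum components of $\Phi_j$ are upwinded. They equal $q_j$, $q_j+a_j$ and $v_j$, where
\[
a_0=\sigma q_0+y_0+p_0,\qquad a_j=y_j+p_j\quad(j\ge1).
\]
Comparing with \eqref{Phi}, we see that the normal velocity component of $W^*_j$ is $a_j-p_{j+1}$. At $U_+$ we have $dp\,A_1=dp+c^2du$. Therefore
\begin{equation}\label{dpPhi}
dp(U_+)\Phi_j=c^2a_j-\beta p_{j+1},\qquad j\ge0 .
\end{equation}
Set $g_j=i\xi\cdot v_j$. The term containing the $A_k$ in \eqref{eig} contributes $\bar\rho_jg_j$ to the mass equation, $g_j$ to the normal momentum equation and $i\xi p_j$ to the tangential momentum equation. Its image under $dp(\bar U^\sigma_j)$ is $\gamma\bar p_jg_j$.

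\emph{The interior cell.} Here $\delta\rho_0=q_0/w-y_0/w^2$ and $\Phi_{-1}=0$. The mass and momentum equations are
\[
(\lambda+w)q_0-\frac\lambda wy_0+g_0=0,\qquad
(\lambda+w)q_0+y_0+p_0+g_0=0,\qquad
\frac{\lambda+w}wv_0+i\xi p_0=0 .
\]
They give $y_0=-wp_0/(\lambda+w)$ and
\begin{equation}\label{cell0}
g_0=w\kappa(\lambda+w)\psi,\qquad q_0=-(\lambda+w\kappa)\psi,\qquad
a_0=\big(\lambda(\lambda+1)-\sigma w\kappa\big)\psi .
\end{equation}
To obtain the remaining equation, apply the covector
\[
dp(U(\sigma))=dp(U_+)+(\gamma-1)\big(\sigma+\tfrac12\sigma^2,\,-\sigma,\,0,\,0\big)
\]
to \eqref{eig} and use \eqref{dpPhi}. The result is
\[
\beta p_1=(\lambda+N_0)p_0+(c^2-\gamma\sigma)g_0+\big(c^2-(\gamma-1)\sigma\big)a_0+\tfrac12(\gamma-1)\sigma^2q_0 .
\]
Substituting \eqref{cell0} gives \eqref{r0}.

\emph{Downstream cells.} For $j\ge1$, the mass equation, the difference of the normal momentum and mass equations, and the tangential momentum equation are
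\begin{equation}\label{transport}
\begin{gathered}
(\lambda+1)q_j-q_{j-1}=\lambda y_j-g_j,\qquad (\lambda+1)a_j-a_{j-1}=\lambda p_j,\\
(\lambda+1)v_j-v_{j-1}=-i\xi p_j .
\end{gathered}
\end{equation}
These determine $W_j$ from the pressures. With $s_j=a_j-a_{j-1}+g_j$, the remaining equation is
\[
\mathcal E_j:=(\lambda+N)p_j+c^2s_j-\beta(p_{j+1}-p_j)=0 .
\]
By \eqref{transport} and \eqref{cell0},
\begin{align*}
(\lambda+1)s_1&=(\lambda+\kappa)p_1-\lambda a_0+g_0=(\lambda+\kappa)p_1-(\lambda+1)(\lambda^2-w^2\kappa)\psi,\\
(\lambda+1)s_j-s_{j-1}&=(\lambda+\kappa)p_j-\lambda p_{j-1}\qquad(j\ge2).
\end{align*}
Thus \eqref{r1} says that $(\lambda+1)\mathcal E_1=0$, and \eqref{r2} says that $(\lambda+1)\mathcal E_j=\mathcal E_{j-1}$. Together they are equivalent to the vanishing of all $\mathcal E_j$.

Each step is reversible. For $\lambda>0$, the recursions \eqref{transport} turn exponentially decaying pressures into an exponentially decaying $W$.
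\end{proof}

Next we locate the characteristic roots of \eqref{r2}.

\begin{lem}\label{roots}
Let $\Re\lambda\ge0$ and $(\lambda,\theta)\ne(0,0)$. The roots of
\begin{equation}\label{quadratic}
\beta(\lambda+1)z^2-Tz+\Lambda=0
\end{equation}
can be labeled so that $0<|z_s|\le1<|z_u|$, and $|z_s|<1$ if $\lambda\neq0$. They are continuous in $\lambda$ and independent of $\sigma$. As $|\lambda|\to\infty$, we have $z_u\sim\lambda/\beta$ and $z_s\to0$.
\end{lem}

\begin{proof}
The asymptotics are read off from the coefficients, and the roots are nonzero because $\Lambda\ne0$. With $\zeta=1-1/z$, equation \eqref{quadratic} is equivalent to
\begin{equation}\label{dispersion}
\big(\beta(z-1)-\lambda-N\big)(\lambda+\zeta)=c^2(\lambda\zeta+\kappa).
\end{equation}
Suppose that $|z|=1$ and $z\ne1$. Then $\Re\zeta>0$, and
\[
\Re\frac{\lambda\zeta+\kappa}{\lambda+\zeta}
=\frac{(|\lambda|^2+\kappa)\Re\zeta+(|\zeta|^2+\kappa)\Re\lambda}{|\lambda+\zeta|^2}\ge0 .
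\]
Since $\Re(\beta(z-1)-\lambda-N)<0$, such a $z$ is not a root.

At $z=1$, the left side of \eqref{quadratic} equals $-(\lambda^2+N\lambda+c^2\kappa)$, which is nonzero for $\Re\lambda\ge0$, $\lambda\ne0$. On this connected set no root crosses the unit circle, and the asymptotics put one root on each side. For $\lambda=0$ and $\theta\ne0$, the polynomial is real, positive at $z=0$ and nonpositive at $z=1$, and the product of its roots is $1+N/\beta>1$. Hence $0<z_s\le1<z_u$.
\end{proof}

For $\lambda\ne0$, a square summable solution of \eqref{r2} has $p_j=p_1z_s^{j-1}$ for $j\ge1$. Since $T=\beta(\lambda+1)(z_u+z_s)$, the left side of \eqref{r1} is then $((\lambda+1)z_u-1)\beta p_1$. Equations \eqref{r0} and \eqref{r1} therefore have a nonzero solution exactly at the zeros of the \emph{Evans function}
\begin{equation}\label{evans}
D(\lambda,\theta)=\big((\lambda+1)z_u-1\big)P-c^2(\lambda+1)(\lambda^2-w^2\kappa).
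\end{equation}
Wherever $P\ne0$ it factors as
\begin{equation}\label{zstar}
D=(\lambda+1)P\,(z_u-z_*),\qquad z_*=\frac1{\lambda+1}+\frac{c^2(\lambda^2-w^2\kappa)}{P(\lambda)} .
\end{equation}

\subsection{The Interior Cell and Stability}

In this subsection we assume
\begin{equation}\label{K}
K\ge8\max_{k\ge2}\frac{h_1}{h_k}.
\end{equation}
Since $\sin^2\theta_k\le2(1-\cos\theta_k)$, this assumption and \eqref{bounds} give
\begin{equation}\label{Nkappa}
N_0\ge8\sqrt{2H(U(\sigma))}\,\kappa\ge4(c^2+1)\kappa .
\end{equation}
The following lemma is the main estimate of the paper.

\begin{lem}\label{disc}
Assume \eqref{K}, and let $0\le\sigma\le\sigma_*$, $\Re\lambda\ge0$ and $(\lambda,\theta)\ne(0,0)$. Then $P(\lambda)\ne0$ and $|z_*|\le1$.
\end{lem}

\begin{proof}
Put $\tau=c^2w^2\kappa$ and $\eta=\kappa w(c^2-\gamma\sigma)\ge0$. Then $\Omega=\lambda^3+\alpha_2\lambda^2+\alpha_1\lambda+\alpha_0$ with
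\begin{equation}\label{alpha}
\begin{gathered}
\alpha_2=b_1+N_0,\qquad \alpha_1=b_0+2wN_0+\eta,\\
\alpha_0=w^2N_0+\eta-\tfrac12(\gamma+1)\kappa w\sigma^2 .
\end{gathered}
\end{equation}
Since $\frac12(\gamma+1)\sigma\le\beta$ and $\sigma\le w$, inequality \eqref{Nkappa} implies
\begin{equation}\label{alpha0}
\alpha_0\ge w^2(N_0-\beta\kappa)\ge\tfrac34w^2N_0\ge(1+c^{-2})\tau .
\end{equation}

If $\theta\ne0$, the coefficients of $P=\lambda^3+(\alpha_2+c^2)\lambda^2+(\alpha_1+c^2)\lambda+\alpha_0$ are therefore positive. Because $c^2\ge w$, they also satisfy
\[
(\alpha_2+c^2)(\alpha_1+c^2)>c^2(2wN_0+\eta)\ge\alpha_0 .
\]
By the Routh--Hurwitz criterion, all roots of $P$ have negative real part. If $\theta=0$, then $P/\lambda$ is a quadratic with positive coefficients, and the singularity of $z_*$ at $\lambda=0$ is removable.

In both cases $z_*$ is a rational function with no pole in $\Re\lambda\ge0$, and it vanishes at infinity. By the maximum principle it suffices to treat $\lambda=i\omega$ with $\omega$ real. From \eqref{P} and \eqref{zstar},
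\begin{equation}\label{Delta}
z_*=1-\frac{\Delta}{(\lambda+1)P},\qquad \Delta=\lambda\Omega+\tau(\lambda+1).
\end{equation}
So $|z_*|\le1$ if and only if $Q:=2\Re\big((\lambda+1)P\bar\Delta\big)-|\Delta|^2$ is nonnegative. With $x=\omega^2$,
\begin{align*}
\Re\big((\lambda+1)P\bar\Delta\big)&=x|\Omega|^2+c^2x\Re\big((1-\lambda)^2\Omega\big)+\tau(1+x)(\Re\Omega-c^2x),\\
|\Delta|^2&=x|\Omega|^2+2\tau\Re\big(\lambda(1-\lambda)\Omega\big)+\tau^2(1+x).
\end{align*}
Consequently
\begin{equation}\label{Q}
Q=x|\Omega|^2+2c^2x\Re\big((1-\lambda)^2\Omega\big)+2\tau\Re\big((1-\lambda)\Omega\big)-(1+x)(2c^2\tau x+\tau^2).
\end{equation}
This is a monic polynomial of degree four in $x$. In Appendix B we show that \eqref{Nkappa} makes all of its coefficients nonnegative, which completes the proof.
\end{proof}

Lemmas \ref{roots} and \ref{disc} separate $z_u$ from $z_*$ by the unit circle. This gives our main theorem.

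\begin{thm}\label{main}
Let $6/5\le\gamma\le2$ and $d\ge2$, and consider the scheme \eqref{scheme} with the flux \eqref{flux}, where $K$ satisfies \eqref{K}. For every stationary normal shock and every $\sigma\in(0,\sigma_*)$, the spectrum of the linearization about $\bar U^\sigma$ on $\ell^2(\Z^d)$ is contained in
\[
\{\Re\lambda<0\}\cup\{0\}.
\]
Moreover, $D(\lambda,\theta)\ne0$ whenever $\Re\lambda\ge0$ and $(\lambda,\theta)\ne(0,0)$.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{zstar}, since $P\neq0$ and $|z_*|\le1<|z_u|$.

Let $\Re\lambda\ge0$ and $\lambda\ne0$. By Lemma \ref{reduction}, the operator $\lambda-L_\theta$ is injective. It differs by an operator of finite rank from a direct sum of two block Toeplitz operators on half lines. Their symbols come from the constant states $U_\pm$ and are invertible by Lemma \ref{constant}. Hence $\lambda-L_\theta$ is Fredholm. Its index is zero, because this set of $\lambda$ is connected and contains all large positive numbers. So $\lambda-L_\theta$ is invertible. Since $L_\theta$ is norm continuous on the compact torus, the inverses are bounded uniformly in $\theta$, and $\lambda-L$ is invertible.
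\end{proof}

\begin{rem}
The case $\theta=0$ is the one-dimensional problem, and it holds for every $K$. Thus a flux can be exact on stationary shocks, and capture them with one interior cell, without the one-dimensional instability found for Godunov's scheme in \cite{B,BGS}.
\end{rem}

The point $\lambda=0$ cannot be removed from the spectrum, since it belongs to the spectrum of the end states. However, Theorem \ref{main} also shows that $D(0,\theta)\ne0$ for $\theta\ne0$, and this includes the odd-even modes $\theta_k=\pi$. We now use that fact to prove that corrugations of the shock decay.

As in the matrix stability test of \cite{DMG}, we truncate the mesh. A \emph{channel} consists of the cells with $-n_-\le j\le n$, where $n_-\geq0$. The states at $j=-n_--1$ and $j=n+1$ are held at $U_-$ and $U_+$, and the solution is periodic in each transverse index. The profiles \eqref{profile} remain steady states.

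\begin{thm}\label{channel}
Under the hypotheses of Theorem \ref{main}, fix the shock and the transverse periods. There is an $n_0$ such that the following hold for all $n\ge n_0$, $n_-\ge0$ and $\sigma\in(0,\sigma_*)$.

\emph{(i)} Zero is an algebraically simple eigenvalue of the linearization about $\bar U^\sigma$, with eigenvector $\partial_\sigma\bar U^\sigma$. Every other eigenvalue has negative real part.

\emph{(ii)} There are $C,\alpha,\delta>0$ such that every solution with $\epsilon:=|U(0)-\bar U^\sigma|\le\delta$ exists for all $t\ge0$ and satisfies
\[
|U(t)-\bar U^{\sigma_\infty}|\le Ce^{-\alpha t}\epsilon
\]
for some $\sigma_\infty$ with $|\sigma_\infty-\sigma|\le C\epsilon$. The same holds for the forward Euler discretization with any sufficiently small time step.
\end{thm}

\begin{proof}
Only finitely many $\theta$ occur. An eigenvector, extended by zero, satisfies the hypotheses of Lemma \ref{reduction} with $p_{n+1}=0$.

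First let $\Re\lambda\ge0$ and $(\lambda,\theta)\ne(0,0)$. By \eqref{r2}, for some constant $B$,
\[
p_j=B\big(z_u^nz_s^{j-1}-z_s^nz_u^{j-1}\big),\qquad 1\le j\le n+1 .
\]
By \eqref{r0} we have $\psi=\beta p_1/P$, and \eqref{r1} becomes
\[
B\big(z_u^n(z_u-z_*)-z_s^n(z_s-z_*)\big)=0 .
\]
It is therefore enough to show that
\begin{equation}\label{reflection}
\Big|\frac{z_s}{z_u}\Big|^n\,\Big|\frac{z_s-z_*}{z_u-z_*}\Big|<1 .
\end{equation}

For $\theta=0$, the substitution $z=1+\lambda Z$ turns \eqref{quadratic} into $\beta(\lambda+1)Z^2-(\lambda+2)Z-1=0$. Together with \eqref{Delta}, this gives for small $\lambda$
\[
z_u=1+\frac\lambda{c-1}+O(\lambda^2),\qquad z_s=1-\frac\lambda{c+1}+O(\lambda^2),\qquad z_*=1-b\lambda+O(\lambda^2),
\]
where $b=b_0/(b_0+c^2)\in(0,1)$. The errors are uniform in $\sigma\in[0,\sigma_*]$. As $\lambda\to0$, the second factor in \eqref{reflection} tends to
\[
\frac{|b-1/(c+1)|}{b+1/(c-1)}<1 .
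\]
Hence there is a $\lambda_0>0$, independent of $\sigma$ and $n$, such that \eqref{reflection} holds for $\theta=0$ and $0<|\lambda|\le\lambda_0$.

On the remaining set of $(\lambda,\theta)$, Lemma \ref{roots} gives $|z_u|\ge\varrho$ for some $\varrho>1$ independent of $\sigma$. The left side of \eqref{reflection} is then at most $2\varrho^{-n}/(\varrho-1)$, which is less than one for large $n$.

Now let $(\lambda,\theta)=(0,0)$. Then $P=0$, and \eqref{r0}--\eqref{r2} give $p_j=0$ for $j\ge1$. The kernel is thus parametrized by $p_0$, and is spanned by $\partial_\sigma\bar U^\sigma$. Suppose that $L_0W=\partial_\sigma\bar U^\sigma$. The right side is supported at $j=0$, so $W_j=0$ for $j<0$ as before, and summing the equations gives
\[
\Phi_n=-\partial_\sigma U(\sigma)=\Big(\frac1{w^2},\ 0,\ 0,\ \frac1{\gamma-1}-\frac12\Big).
\]
For this vector, $a_n=-1/w^2$ and $dp(U_+)\Phi_n=b_0/w^2$. These have opposite signs, which contradicts \eqref{dpPhi} with $p_{n+1}=0$. This proves (i).

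Near the profile, the fluxes are smooth apart from the term $|\langle u\rangle|[U]$ on transverse faces, which is Lipschitz and quadratically small. Part (ii) therefore follows from (i) and Lemma \ref{orbital} of Appendix A.
\end{proof}

\begin{rem}\label{face}
When the shock lies exactly on a face, the minimum in \eqref{Fplus} is attained at both endpoints and $F$ is not differentiable, as is also the case for Godunov's flux. The two one-sided planar linearizations are obtained by setting $\sigma=0$ and $\sigma=\sigma_*$ in \eqref{eig} and \eqref{Phi}. Our estimates include these values, so Theorem \ref{main} and Theorem \ref{channel}(i) hold for both. We do not prove the nonlinear statement at that one position.
\end{rem}

Since \eqref{K} does not involve the shock, we obtain the answer to the question posed in the introduction.

\begin{corr}
On square or cubic cells, the single flux \eqref{flux} with $K=8$ is exact on contact waves, shear waves and stationary shocks. For $6/5\le\gamma\le2$, it captures stationary normal shocks of every Mach number with one interior cell, and these profiles are spectrally stable at every position inside the cell.
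\end{corr}

\subsection{An Orientation Index and Instability}

Finally we show that a condition like \eqref{K} is needed. We compare the signs of the real Evans function at $\lambda=0$ and at $\lambda=+\infty$, for a fixed nonzero transverse frequency. An index of this form was used for periodic waves by Johnson and Zumbrun \cite{JZ}.

\begin{thm}\label{unstable}
Let $K>0$ and $M_-^2>(\gamma+3)/2$, or equivalently $\beta>1$. Suppose that $r=h_1/h_2$ satisfies
\begin{equation}\label{rlarge}
(\beta-1)r^2-2K\sqrt{2H_-}\;r\ge\beta
\end{equation}
in the units $\rho_+=u_+=1$. Then, for all $\sigma<\sigma_*$ sufficiently close to $\sigma_*$, the spectrum of $L$ contains a positive real number.
\end{thm}

\begin{proof}
The equivalence follows from \eqref{mach}. Take $\theta=(\pi/2,0,\dots,0)$, so that $\kappa=r^2$. For $\lambda\ge0$, the root $z_u$ is the only root of a real quadratic outside the unit disc, and so it is real. Thus $D(\cdot,\theta)$ is real and continuous on $[0,\infty)$, and $D\sim\lambda^5/\beta$ as $\lambda\to+\infty$.

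At the origin, $D(0,\theta)=(z_u-1)P(0)+c^2w^2\kappa$. Since $z_u>1$, we have $0<\zeta<1$ in \eqref{dispersion}, and therefore $z_u-1>c^2\kappa/\beta$. At $\sigma=\sigma_*$ one finds $\Gamma=w(1-\beta)$, so that by \eqref{rlarge}
\[
P(0)=w^2\big(2K\sqrt{2H_-}\;r-(\beta-1)r^2\big)\le-\beta w^2 .
\]
Hence $D(0,\theta)<0$ at $\sigma=\sigma_*$, and by continuity for nearby $\sigma$. It follows that $D(\cdot,\theta)$ has a positive zero. By Lemma \ref{reduction} this zero is an eigenvalue of $L_\theta$. It lies in the spectrum of $L$ because $L_\theta$ is continuous in $\theta$.
\end{proof}

For a fixed strong shock, stability at all positions therefore requires $K$ to grow linearly with $h_1/h_2$. In this sense \eqref{K} is sharp up to its constant.

Theorem \ref{unstable} has a second consequence. Liou \cite{L} writes a numerical mass flux as a central part plus terms proportional to the jumps in density, velocity and pressure, with coefficients that may depend on the Mach numbers. He conjectured that the absence of the pressure term is sufficient for shock stability. The mass component of \eqref{flux} is
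\[
\langle\rho u\rangle-\tfrac12(\chi_+-\chi_-)\big(\langle u\rangle[\rho]+\langle\rho\rangle[u]\big)-\tfrac12(1-\chi_+-\chi_-)|\langle u\rangle|\,[\rho],
\]
which has no such term.

\begin{corr}
Liou's condition is not sufficient for shock stability. For every $K>0$ the flux \eqref{flux} satisfies it, has spectrally stable constant states, and has shock profiles that are spectrally stable in one dimension. Yet some of these profiles are transversely unstable when $h_1/h_2$ is large.
\end{corr}

\section{Conclusions \& Discussion}

We have shown that exact resolution of contact and shear waves is compatible with multidimensional stability of sharply captured normal shocks of any strength. No information from neighboring faces is needed. In the proof, the transverse dynamics of the interior cell enters through two terms of \eqref{P}. The term $\kappa w\Gamma$ comes from the transverse flow driven by the pressure in that cell, and it has the destabilizing sign near the upstream end of a strong shock. The term $N_0(\lambda+w)^2$ comes from the transverse energy flux, and it has the stabilizing sign at every position. Condition \eqref{K} makes the second term dominate the first.

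The theorems concern small perturbations of stationary normal shocks aligned with the mesh, for a first order scheme. They do not cover moving, oblique or curved shocks. Nor do they conflict with Elling's observation \cite{E} that disturbances of finite size can trigger carbuncle-like solutions of the Euler equations themselves. The length $n_0$ in Theorem \ref{channel} depends on the shock, on $K$, on the mesh and on the width of the channel. Nonlinear stability on the whole lattice, and at the position described in Remark \ref{face}, remains open.

The flux was designed to permit a complete proof, and we have not tested it in computations. We prove neither positivity nor a discrete entropy inequality. Lemma \ref{constant} bounds the pressure and velocity uniformly, but allows algebraic growth of the density perturbation. The coefficient $\sqrt{2H}$ is not Galilean invariant, and a large $K$ shortens the admissible explicit time step. It would be useful to find the best constant in \eqref{K}. It would also be of interest to know whether a profile with two or more interior cells allows a single flux to be stable on all Cartesian meshes.

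\appendix

\section{An Orbital Stability Lemma}

The following principle is standard for smooth vector fields; see for example \cite{He}. We include a proof because our flux is only Lipschitz.

\begin{lem}\label{orbital}
Let $\mathcal F$ be a locally Lipschitz vector field on an open subset of $\R^m$, and let $V_\sigma$ be a $C^2$ curve of its zeros with $V'_{\sigma_0}\ne0$. Suppose that
\[
|\mathcal F(V_\sigma+W)-\mathcal L_\sigma W|\le C|W|^2
\]
for small $W$ and $\sigma-\sigma_0$, where the matrices $\mathcal L_\sigma$ are continuous in $\sigma$. Suppose also that zero is an algebraically simple eigenvalue of $\mathcal L_{\sigma_0}$, and that all other eigenvalues have negative real part.

Then there are $C',\alpha>0$ such that each solution of $\dot V=\mathcal F(V)$ with $\epsilon=|V(0)-V_{\sigma_0}|$ small satisfies $|V(t)-V_{\sigma_\infty}|\le C'e^{-\alpha t}\epsilon$ for some $\sigma_\infty$ with $|\sigma_\infty-\sigma_0|\le C'\epsilon$. The same holds for the iteration $V\mapsto V+k\mathcal F(V)$ with any sufficiently small fixed $k>0$.
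\end{lem}

\begin{proof}
The quadratic estimate implies $\mathcal L_\sigma V'_\sigma=0$. Let $\ell$ be the left null vector of $\mathcal L_{\sigma_0}$ with $\ell V'_{\sigma_0}=1$. Then $e^{t\mathcal L_{\sigma_0}}\to V'_{\sigma_0}\ell$ as $t\to\infty$. So we can fix $t_0$ such that
\[
\|e^{t_0\mathcal L_\sigma}-V'_\sigma\ell\|\le\tfrac14
\]
for all $\sigma$ near $\sigma_0$.

By Gronwall's inequality, the solution starting at $V_\sigma+W$ stays within $O(|W|)$ of $V_\sigma$ up to time $t_0$. At that time it equals
\[
V_\sigma+e^{t_0\mathcal L_\sigma}W+O(|W|^2)=V_{\sigma+\ell W}+\widetilde W,\qquad |\widetilde W|\le\tfrac12|W|,
\]
provided that $W$ is small. We iterate this step. The increments of $\sigma$ sum to at most $2|\ell|\epsilon$, so $\sigma$ stays near $\sigma_0$ and converges geometrically. This proves the first claim.

For the iteration, choose $k$ so that $|1+k\lambda|<1$ for every nonzero eigenvalue $\lambda$ of $\mathcal L_{\sigma_0}$, and replace $e^{t_0\mathcal L_\sigma}$ by a high power of $I+k\mathcal L_\sigma$.
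\end{proof}

\section{Positivity Calculation}

Here we show that the polynomial \eqref{Q} has nonnegative coefficients. For $\lambda=i\omega$ we have $\Omega=(\alpha_0-\alpha_2x)+i\omega(\alpha_1-x)$, and so
\begin{align*}
|\Omega|^2&=\alpha_0^2+(\alpha_1^2-2\alpha_0\alpha_2)x+(\alpha_2^2-2\alpha_1)x^2+x^3,\\
\Re\big((1-\lambda)\Omega\big)&=\alpha_0+(\alpha_1-\alpha_2)x-x^2,\\
\Re\big((1-\lambda)^2\Omega\big)&=\alpha_0+(2\alpha_1-\alpha_0-\alpha_2)x+(\alpha_2-2)x^2 .
\end{align*}
Hence $Q=x^4+Q_3x^3+Q_2x^2+Q_1x+Q_0$, where
\begin{align*}
Q_0&=\tau(2\alpha_0-\tau),\\
Q_1&=\alpha_0^2-\tau^2+2c^2(\alpha_0-\tau)+2\tau(\alpha_1-\alpha_2),\\
Q_2&=\alpha_1^2-2\alpha_0\alpha_2+2c^2(2\alpha_1-\alpha_0-\alpha_2)-2(c^2+1)\tau,\\
Q_3&=\alpha_2^2-2\alpha_1+2c^2(\alpha_2-2).
\end{align*}
The restriction $6/5\le\gamma\le2$ enters through the inequalities
\begin{equation}\label{gamma}
\eps\ge1\ge\gamma-1,\qquad c^2<\frac{2\gamma}{\gamma-1}\le8\eps .
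\end{equation}
The last one holds because $8(3-\gamma)(\gamma-1)-2\gamma$ is concave, and is positive at $\gamma=6/5$ and $\gamma=2$. We also note from \eqref{alpha} that
\begin{equation}\label{a1a2}
\alpha_1-\eta-\alpha_2=-1+\tfrac12\eps\sigma^2+(2w-1)N_0\ge-1 .
\end{equation}

\emph{The coefficients $Q_0$ and $Q_1$.} By \eqref{alpha0}, $\alpha_0\ge\tau$ and $c^2(\alpha_0-\tau)\ge\tau$. Thus $Q_0\ge0$, and \eqref{a1a2} gives $Q_1\ge2\tau-2\tau=0$.

\emph{The coefficient $Q_3$.} Since $b_1-2w=-(\gamma-1)\sigma$, expansion gives
\[
Q_3=2+2\eps\sigma+\eps(\eps-1)\sigma^2+2c^2\eps\sigma+N_0^2+2N_0\big(c^2-(\gamma-1)\sigma\big)-2\kappa w(c^2-\gamma\sigma).
\]
By \eqref{bounds} and \eqref{Nkappa}, $N_0\ge\kappa w$ and $c^2-\gamma\sigma>0$. The last two terms therefore have a nonnegative sum, and $Q_3>0$.

\emph{The coefficient $Q_2$.} The expression for $Q_2$ is decreasing in $\alpha_0$, so we may replace $\alpha_0$ by its upper bound $w^2N_0+\eta$. The terms containing $\eta$ then add up to
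\[
\eta\big(\eta+2(\alpha_1-\eta-\alpha_2)+2c^2\big),
\]
which is nonnegative by \eqref{a1a2}. We discard them. Next, \eqref{Nkappa} gives $(c^2+1)\tau\le c^2w^2N_0/4$. Using the identities
\[
2b_0-b_1=\eps\sigma w,\qquad 2b_0-wb_1=-(\gamma-1)\sigma,\qquad 4w-w^2-1=2w-\sigma^2,
\]
we arrive at
\begin{equation}\label{Q2}
Q_2\ge b_0^2+2c^2\eps\sigma w+2(wN_0)^2-2wN_0\,S,
\end{equation}
where
\[
S=(\gamma-1)\sigma+c^2\Big(\frac{\sigma^2}w-2+\frac w4\Big)
=(\gamma-1)\sigma+c^2\Big(\frac{5\sigma-11}4+\frac1w\Big).
\]

We claim that
\[
\frac{5\sigma-11}4+\frac1w\le\frac{\sigma^2}{16}+\frac\sigma2 .
\]
For $\sigma\le1$ the left side is negative. For $\sigma\ge1$ it is at most $(5\sigma-9)/4$, and the right side exceeds this by $(\sigma-6)^2/16$. This proves the claim. By \eqref{gamma} we have $c^2/16\le\eps/2$ and $c^2/2\le c\sqrt{2\eps}$, and so
\[
S\le\eps\sigma+\tfrac12\eps\sigma^2+c\sigma\sqrt{2\eps}\le b_0+c\sigma\sqrt{2\eps}.
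\]
Inserting this bound in \eqref{Q2}, and using $w\ge\sigma$, we conclude that
\[
Q_2\ge(b_0-wN_0)^2+\big(c\sigma\sqrt{2\eps}-wN_0\big)^2\ge0 .
\]

\end{document}
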